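\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}
\title{\bf Morphisms of color supermanifolds\\ with infinitely many formal coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the fundamental theorem of $\Z_2^n$-supergeometry, a morphism into a finite-dimensional superdomain amounts to a choice of pullbacks of the coordinates. We find the exact range of this statement for any abelian grading group, any real commutation factor and any set of formal coordinates of non-measurable cardinality. Morphisms are not assumed to be continuous. The statement holds for all sources if and only if no degree contains infinitely many pairwise coprime nonconstant monomials. For an individual choice of pullbacks, we give necessary and sufficient conditions for the existence and for the uniqueness of a morphism, and we parametrize all morphisms. In particular, a morphism whose base map is constant on no nonempty open set is always given by substitution.
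\end{abstract}

\noindent{\bf MSC 2020}: 58A50, 13F25, 16W50, 46H40

\section{Introduction}

{\bf Motivation and discussion}. Covolo, Grabowski and Poncin proved that morphisms from a $\Z_2^n$-supermanifold to a superdomain with coordinates $(y^j,\eta^b)$ correspond bijectively to tuples of functions $(s^j,\zeta^b)$ that have the right degrees and whose base map $\psi$ takes values in the domain \cite[Theorem 7.10]{CGP}. The result has been extended to $\Z$-gradings by Vysok\'y \cite[Theorem 3.13]{Vys} and to gradings by semirings by Jiang \cite[Section 4]{Jia}. These theorems concern finitely many formal coordinates. Their proofs approximate a function by polynomials modulo powers of a maximal ideal, and this step uses the finiteness.

Infinitely many coordinates occur naturally, for instance in Koszul--Tate resolutions. Kotov and Salnikov \cite{KS} constructed $\Z$-graded manifolds with finitely many coordinates in each degree by completing along a filtration; see also \cite{KLS,GK}. On such a manifold, $\sum_{k>0}\eta_k\eta_{-k}$, with $\deg\eta_k=k$, is a function of degree $0$. A morphism of ringed spaces has no evident reason to commute with this sum. Do the coordinates still determine it?

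We answer this question for every abelian grading group and every real commutation factor. Call a degree \emph{critical} if it is the degree of infinitely many pairwise coprime nonconstant monomials in the $\eta^b$. Given a tuple $(s,\zeta)$, Theorem \ref{fund} says the following.
\begin{itemize}
\item A morphism with these pullbacks {\bf exists} if and only if, for each source monomial and near each point $m$, its coefficients in all but finitely many $\zeta^b$ vanish outside the fiber of $\psi$ through $m$.
\item It is {\bf unique} if and only if $\psi$ is constant on no nonempty open set, or no nonconstant source monomial has a critical degree.
\end{itemize}
Thus the fundamental theorem holds in its original form exactly for the targets without critical degrees. These include all finite-dimensional targets, but not all targets with finitely many coordinates in each degree. For a general target, Theorem \ref{all} lists all morphisms.

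\medskip\noindent{\bf Applications}. Over a base of positive dimension, every change of charts turns out to be a substitution of series, however many formal coordinates there are. No topology or filtration needs to enter the definition of such a manifold. Over a point, this fails as soon as there is a critical degree. We also weaken a hypothesis in the finite-dimensional theory: if the base map is constant on no nonempty open set, then $\R$-linearity of a morphism is automatic.

\medskip\noindent{\bf Main difference with the finite-dimensional theory}. Let $\fm$ be the maximal ideal of $\R[[\eta]]$. The variables need not span $\fm/\fm^2$, and we show that they fail to do so precisely in the critical degrees. The series needed to complete a basis behave like additional free coordinates. Their pullbacks can be chosen at will where $\psi$ is locally constant, while elsewhere they are forced by the sheaf property.

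\medskip\noindent{\bf Sources}. Finite-dimensional manifolds with a general commutation factor appear in \cite{Har}. Automatic continuity with finitely many formal variables is proved in \cite{BP,CSW}, and discontinuous homomorphisms of $\mathbb C[[X_1,X_2,\dots]]$ are studied in \cite{DPR}. The closest algebraic work is that of Erman, Sam and Snowden \cite{ESS}. They use derivations to prove that commutative series of bounded order in infinitely many variables form a polynomial ring, and they detect elements outside $\fm^2$ by the codimension of a singular locus. We have to allow unbounded order and nilpotent variables. For this we use translation-invariant derivations, as in Cartier's theorem on group schemes in characteristic zero (cf.\ \cite{Oor}), and depth in place of codimension. The bump function argument of Section \ref{cont} goes back to Peetre \cite{Pee}; operators that are local along a locally nonconstant map were considered by Slov\'ak \cite{Slo}. Measurable cardinals enter as they do in \L o\'s's theorem on slender groups \cite[\S94]{Fuc}.

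\section{Sign rules}

Fix an abelian group $\Gamma$ and a \emph{commutation factor} $\varphi:\Gamma\times\Gamma\to\R^\times$, so that
$$\varphi(\alpha,\beta)\varphi(\beta,\alpha)=1,\qquad \varphi(\alpha,\beta+\gamma)=\varphi(\alpha,\beta)\varphi(\alpha,\gamma).$$
The setting of \cite{CGP} is $\Gamma=\Z_2^n$ with $\varphi(\alpha,\beta)=(-1)^{\langle\alpha,\beta\rangle}$. A degree $\gamma$ is \emph{even} or \emph{odd} according as $\varphi(\gamma,\gamma)$ is $1$ or $-1$.

A \emph{color algebra} is a $\Gamma$-graded associative unital $\R$-algebra in which $fg=\varphi(\deg f,\deg g)gf$. Odd elements have square zero. All elements considered below are homogeneous, all subspaces and ideals are graded, and sheaves and limits are taken degree by degree. Algebra morphisms are unital, $\R$-linear and degree preserving. A \emph{derivation} of degree $-\gamma$ is a linear map of that degree with
$$D(fg)=D(f)g+\varphi(\deg f,\gamma)fD(g).$$
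We write $S(E)=\bigoplus_kS^k(E)$ for the free color algebra on a graded vector space $E$. The partial derivatives $\partial_c$ with respect to a basis $(e^c)$ of $E$ satisfy Euler's identity $\sum_ce^c\partial_cP=kP$ for $P\in S^k(E)$.

A sequence $u_1,\dots,u_L$ in a color algebra $A$ is \emph{regular} if multiplication by $u_l$ is injective on $A/(u_1,\dots,u_{l-1})$ for each $l$. We need the color version of a standard bound on depth \cite[Section 1.6]{BH}.

\begin{lem}\label{koszul}
If a proper ideal $\mathfrak a$ of $A$ is generated by $r$ even elements $g_1,\dots,g_r$, then a regular sequence in $\mathfrak a$ has length at most $r$.
\end{lem}

\begin{proof}
For a quotient algebra $C$ of $A$, form the Koszul complex $K(C)$ by adjoining elements $\theta_j$ of homological degree $1$ and $\Gamma$-degree $\gamma_j=\deg g_j$, with
$$\theta_jc=\varphi(\gamma_j,\deg c)c\theta_j,\qquad \theta_i\theta_j=-\varphi(\gamma_i,\gamma_j)\theta_j\theta_i,\qquad d\theta_j=g_j,\qquad dC=0.$$
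It is a differential graded algebra and a free $C$-module. Since $\theta_j^2=0$, it vanishes above homological degree $r$. An element $u=\sum a_jg_j$ of $\mathfrak a$ equals $d(\sum a_j\theta_j)$, so it acts by zero on homology. If $u$ acts injectively on $C$, the long exact sequence of
$$0\to K(C)\stackrel{u}{\to}K(C)\to K(C/uC)\to0$$
therefore gives surjections $H_{n+1}(K(C/uC))\to H_n(K(C))$. Starting from $H_0(K(A))=A/\mathfrak a\ne0$, a regular sequence of length $L$ in $\mathfrak a$ produces nonzero homology in degree $L$. Hence $L\le r$.
\end{proof}

\section{Color superdomains}

\subsection{Function sheaf of formal power series}

Let $\eta=(\eta^b)_{b\in I}$ be a totally ordered family of variables with degrees in $\Gamma$. A \emph{monomial} $\eta^\mu$ is a finite ordered product of variables with no odd variable repeated. Its \emph{order} $|\mu|$ is the number of factors. Two monomials are \emph{coprime} if they share no variable. The color algebra $\R[[\eta]]$ consists, in degree $\gamma$, of all formal sums $f=\sum f_\mu\eta^\mu$ over the monomials of degree $\gamma$. Products are defined because a monomial has finitely many divisors. We write $f_0$ for the constant term. For $F\subset I$, we obtain $f_F$ from $f$ by setting $\eta^b=0$ for $b\notin F$.

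Throughout, index sets of variables are assumed to be \emph{non-measurable}: every ultrafilter on them that is closed under countable intersections is principal. This holds for all sets smaller than the first measurable cardinal, in particular for countable sets and for the continuum \cite[Chapter 10]{Jec}. It is used only in Lemma \ref{hump}.

\begin{definition}
A \emph{color superdomain} is a ringed space $\cV=(V,\cO_V)$, $\cO_V=C^\infty_V[[\eta]]$, where $V\subset\R^u$ is open and nonempty and the $\eta^b$ have nonzero degrees. Its functions are the formal sums above with smooth coefficients $f_\mu$. The coordinates of $V$ are denoted by $y^1,\dots,y^u$.
\end{definition}

For finite $I$ and $\Gamma=\Z_2^n$ this is the model of \cite{CGP}. For $\Gamma=\Z$ and finitely many variables in each degree, it is the model of \cite{KS}.

A function of degree $0$ whose constant term vanishes nowhere is invertible, by the geometric series. Consequently, for $c\in V$,
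\begin{equation}\label{local}
f\mapsto f_0(c)\quad\text{is the only algebra morphism }\cO_{V,c}\to\R.
\end{equation}
Indeed, if such a morphism sent a germ $f$ of degree $0$ to $r\ne f_0(c)$, it would annihilate the unit $f-r$.

\subsection{The adic completion}

Put $A=\R[[\eta]]$ and let $\fm$ be the ideal of series without constant term. Its powers are the algebraic ones, so $\fm^k$ consists of \emph{finite} sums of products. A series in finitely many variables whose terms have order at least $k$ lies in $\fm^k$. Choose once and for all a subspace $E$ with
$$\fm=E\oplus\fm^2,\qquad \eta^b\in E\ \text{ for all }b.$$
This is possible because elements of $\fm^2$ have no linear terms. Complete the $\eta^b$ to a basis of $E$, and call the added elements \emph{hidden coordinates}.

Let $B=\R[[\xi]]$ be a second algebra of series, with maximal ideal $\fm_B$. We write $a\equiv_\nu a'$ if $a,a'\in B$ have the same coefficients at all divisors of $\xi^\nu$. This is congruence modulo an ideal that contains $\fm_B^{|\nu|+1}$.

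\begin{prop}\label{free}
The natural map $S(E)/S^{>k}(E)\to A/\fm^{k+1}$ is an isomorphism for every $k$. Every degree preserving linear map $E\to\fm_B$ extends to an algebra morphism $A\to B$. Variables of degree $0$ are allowed here.
\end{prop}

\begin{proof}
The natural map $\pi:S(E)\to\bigoplus_k\fm^k/\fm^{k+1}$ is surjective. We show that it is injective.

Let $(e^c)$ be a basis of $E$, and let $\delta_c(f)$ be the coefficient of $e^c$ in $f\in A=\R\oplus E\oplus\fm^2$. Then $\delta_c(fg)=\delta_c(f)g_0+f_0\delta_c(g)$. Take a second copy $\eta'$ of the variables. The substitution $\eta\mapsto\eta'+\eta$ is a morphism $A\to\R[[\eta',\eta]]$. Write
$$f(\eta'+\eta)=\sum_\mu f_{(\mu)}(\eta')\,\eta^\mu\quad(f_{(\mu)}\in A),\qquad D_cf=\sum_\mu\delta_c(f_{(\mu)})\,\eta^\mu .$$
In the expansion
$$(fg)(\eta'+\eta)=\sum_{\mu,\kappa}\varphi(\deg\eta^\mu,\deg g_{(\kappa)})\,(f_{(\mu)}g_{(\kappa)})(\eta')\,\eta^\mu\eta^\kappa,$$
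only finitely many terms contribute to a given monomial in $\eta$. We may thus apply $\delta_c$ term by term. Since $\sum_\mu(f_{(\mu)})_0\,\eta^\mu=f$, the result is
$$D_c(fg)=D_c(f)g+\varphi(\deg f,\deg e^c)fD_c(g).$$
So $D_c$ is a derivation of $A$, and it maps $\fm^k$ into $\fm^{k-1}$. As $(D_cf)_0=\delta_c(f)$, the induced derivation of $\bigoplus_k\fm^k/\fm^{k+1}$ is intertwined with $\partial_c$ by $\pi$. Hence $\ker\pi$ is stable under all $\partial_c$. It meets $S^0(E)$ trivially, and by Euler's identity and induction it meets every $S^k(E)$ trivially. The first assertion follows.

A linear map $E\to\fm_B$ now gives compatible morphisms from the $A/\fm^{k+1}$ to the quotients of $B$ by the series of order $>k$. The limit of these quotients is $B$.
\end{proof}

\begin{lem}\label{stalk}
Let $c\in V$.
\begin{enumerate}
\item[(a)] For $f\in\cO_{V,c}$ and $k\in\N$, there are $e_1,\dots,e_n\in E$ and a polynomial $P$ such that
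$$h(f)\equiv_\nu P\big(h(y)-c,\,h(e_1),\dots,h(e_n)\big)$$
for every algebra morphism $h:\cO_{V,c}\to B$ and every $\nu$ with $|\nu|\le k$.
\item[(b)] Given $\sigma^j\in B$ of degree $0$ with constant terms $c^j$, and a degree preserving linear map $\lambda:E\to\fm_B$, there is exactly one such $h$ with $h(y^j)=\sigma^j$ and $h|_E=\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Apply Taylor's formula to all coefficients of $f$ on one ball around $c$:
$$f=\sum_{|\alpha|\le k}(y-c)^\alpha a_\alpha+\sum_{|\alpha|=k+1}(y-c)^\alpha g_\alpha,\qquad a_\alpha\in A,\quad g_\alpha\in\cO_{V,c}.$$
Modulo $\fm^{k+1}$, each $a_\alpha$ is a polynomial in elements of $E$. By (\ref{local}), $h$ maps $\fm$ and the $y^j-c^j$ into $\fm_B$. All remainders are therefore mapped into $\fm_B^{k+1}$.

(b) Uniqueness follows from (a). For existence, take new variables $z^j$ of degree $0$ and the Taylor morphism $\cO_{V,c}\to\R[[z,\eta]]$, $y^j\mapsto c^j+z^j$. Every series can be written as $g=g|_{z=0}+\sum_jz^jg_j$. It follows that $\operatorname{span}(z^j)\oplus E$ is a complement of the square of the maximal ideal of $\R[[z,\eta]]$; for directness, look at the terms linear in $z$ and then set $z=0$. Compose the Taylor morphism with the morphism that Proposition \ref{free} attaches to $z^j\mapsto\sigma^j-c^j$ and $\lambda$.
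\end{proof}

\subsection{Degrees of the hidden coordinates}

\begin{definition}
A degree $\gamma$ is \emph{critical} for $\eta$ if there are infinitely many pairwise coprime nonconstant monomials $w_0,w_1,\dots$ of degree $\gamma$. The set of critical degrees is denoted by $\Gamma_\infty$.
\end{definition}

\begin{thm}\label{hidden}
There is a hidden coordinate of degree $\gamma$ if and only if $\gamma\in\Gamma_\infty$. More precisely, for any family $(w_i)$ as above, $\sum_iw_i\notin\operatorname{span}(\eta^b)+\fm^2$.
\end{thm}

\begin{proof}
If $\gamma\notin\Gamma_\infty$, take a maximal family of pairwise coprime nonconstant monomials of degree $\gamma$. It involves a finite set $F$ of variables, and every nonconstant monomial of degree $\gamma$ contains one of them. Hence each $f\in\fm$ of degree $\gamma$ has the form $\sum_{b\in F}\eta^bg_b$, and it is congruent to $\sum_{b\in F}(g_b)_0\,\eta^b$ modulo $\fm^2$.

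Now suppose that $f=\sum_iw_i$ lies in $\operatorname{span}(\eta^b)+\fm^2$. Comparing linear terms, we see that only finitely many $w_i$ are variables. After discarding these and renumbering, we have
$$f=\sum_{j=1}^ng_jh_j,\qquad g_j,h_j\in\fm.$$
Let $\mathfrak b$ be the ideal generated by these $2n$ elements. We will find a regular sequence in $\mathfrak b$ that is too long.

\smallskip\emph{Step 1: elements of $\mathfrak b$.} Put $v_i=w_{2i}w_{2i+1}$. These elements have the even degree $2\gamma$, so they commute with one another. Choose a variable in $w_{2i+1}$. Let $N_i$ be the derivation of degree $0$ that multiplies each monomial by the exponent of this variable in it, divided by its exponent in $w_{2i+1}$. Then $N_if=w_{2i+1}$, and so
$$v_i=\sum_{j=1}^n\Big((w_{2i}N_ig_j)\,h_j+\varphi(\gamma,\deg g_j)\,g_j\,(w_{2i}N_ih_j)\Big).$$
A monomial is divisible by only finitely many $w_{2i}$. We can therefore sum this identity over $i$ in any set $S\subset\N$, and we get $\sum_{i\in S}v_i\in\mathfrak b$. Put $L=2n+1$, choose disjoint infinite sets $S_1,\dots,S_L\subset\N$, and let $t_l=\sum_{i\in S_l}v_i$.

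\smallskip\emph{Step 2: left inverses.} For $z\in A$ and a nonzero multiple $w$ of a monomial, let $z[w]\,w$ be the term of $z$ proportional to $w$. Choose a linear functional $\Lim_l$ on $\R^{S_l}$ that sends each eventually constant sequence to its eventual value. It ignores any finite set of entries, so the following sum over the monomials $w$ makes sense:
$$d_lz=\sum_w\Big(\Lim_l\big(z[v_iw]\big)_{i\in S_l}\Big)\,w .$$
If $v_j$ divides $w$, write $w=v_jw^{(j)}$. For all $i\in S_l$ such that $v_i$ is coprime to $w$, we have
$$(t_{l'}z)[v_iw]=\delta_{ll'}\,z[w]+\sum_{j\in S_{l'},\ v_j\mid w}z[v_iw^{(j)}].$$
The sum is finite. Applying $\Lim_l$ gives the operator identity $d_lt_{l'}-t_{l'}d_l=\delta_{ll'}$. Define
$$\rho_l=\sum_{k\ge0}\frac{(-1)^k}{(k+1)!}\,t_l^k\,d_l^{\,k+1}.$$
This converges coefficientwise, because multiples of $t_l^k$ have order at least $k$. The operator $\rho_l$ commutes with $t_{l'}$ for $l'\ne l$. Since $d_l^{\,k+1}t_l=t_ld_l^{\,k+1}+(k+1)d_l^{\,k}$, the series for $\rho_lt_l$ telescopes to the identity.

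\smallskip\emph{Step 3: the contradiction.} If $t_l^Lz=\sum_{l'<l}t_{l'}^Lz_{l'}$, then applying $\rho_l^L$ gives $z=\sum_{l'<l}t_{l'}^L\rho_l^Lz_{l'}$. Thus $t_1^L,\dots,t_L^L$ is a regular sequence. Let $\mathfrak a\subset\fm$ be generated by the even elements among the $g_j$ and $h_j$. A product of $L$ generators of $\mathfrak b$ either contains an even one or repeats an odd one, so $\mathfrak b^L\subset\mathfrak a$. The ideal $\mathfrak a$ has at most $2n$ even generators and contains a regular sequence of length $2n+1$. This contradicts Lemma \ref{koszul}.
\end{proof}

\section{Color supermanifolds}

\begin{definition}
A \emph{color supermanifold} $\cM=(M,\cO_M)$ is a nonempty second-countable Hausdorff space with a sheaf of color algebras that is locally isomorphic to open parts of a fixed superdomain $(\R^p,C^\infty[[\xi]])$. Such local isomorphisms are called \emph{charts}. A \emph{morphism} $\Psi=(\psi,\psi^*)$ consists of a continuous map and a morphism of sheaves of color algebras over it. No condition is imposed on the behavior of $\psi^*$ with respect to infinite sums.
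\end{definition}

By (\ref{local}), the constant term $\varepsilon f$ of a function is independent of the chart, and $\varepsilon\psi^*f=(\varepsilon f)\circ\psi$ for every morphism. In particular $M$ is a smooth manifold and $\psi$ is smooth. Put $\cJ_M=\ker\varepsilon$. Partitions of unity exist in degree $0$: take a locally finite family of bump functions in charts whose sum has positive constant term, and divide by the sum.

In a chart, $f_\nu$ denotes the coefficient of $\xi^\nu$ in $f$, and $f(m)\in B=\R[[\xi]]$ is obtained by evaluating all coefficients at $m$. The map $f\mapsto f(m)$ is an algebra morphism.

\begin{definition}
A \emph{coordinate datum} from $\cM$ to $\cV$ is a family $(s^j,\zeta^b)$ in $\cO_M(M)$ with the degrees of $(y^j,\eta^b)$, such that its \emph{base map} $\psi=\varepsilon s$ takes values in $V$. A morphism $\Psi:\cM\to\cV$ \emph{realizes} the datum if $\psi^*y^j=s^j$ and $\psi^*\eta^b=\zeta^b$.
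\end{definition}

For a finite set $F\subset I$ and a function $f$ on $\cV$, define in each chart
\begin{equation}\label{subst}
f_F(s,\zeta)=\sum_{\operatorname{supp}\mu\subset F}\ \sum_\alpha\frac{(\partial^\alpha f_\mu)\circ\psi}{\alpha!}\,(s-\psi)^\alpha\zeta^\mu .
\end{equation}
Only the finitely many terms with $|\alpha|+|\mu|\le|\nu|$ contribute to $\xi^\nu$. As in \cite[Section 3.4]{CGP}, $f\mapsto f_F(s,\zeta)$ is a morphism of sheaves of algebras: at each point it is a Taylor morphism followed by a substitution in finitely many variables. For $e\in A$ we write $e_F(\zeta)$ for $e_F(s,\zeta)$.

We call $\psi$ \emph{nowhere locally constant} if it is constant on no nonempty open set, that is, if all its fibers have empty interior.

\section{Examples}

\begin{example}
If $I$ is finite, then $\Gamma_\infty=\emptyset$. If infinitely many variables have the same degree, this degree is critical. For a finite group such as $\Z_2^n$, we thus have $\Gamma_\infty=\emptyset$ if and only if $I$ is finite.
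\end{example}

In the next examples $\Gamma=\Z$, $\varphi(\alpha,\beta)=(-1)^{\alpha\beta}$, and each degree contains finitely many variables.

\begin{example}
Suppose that the degrees of the variables are bounded below. In a pairwise coprime family, all but finitely many monomials involve only variables of positive degree, and only finitely many such monomials have a given degree. So $\Gamma_\infty=\emptyset$. The same holds for degrees bounded above. A bound is not necessary: for odd variables of degrees $(-3)^k$, $k\ge0$, distinct monomials have distinct degrees, and again $\Gamma_\infty=\emptyset$.
\end{example}

\begin{example}\label{allZ}
With one variable $\eta_k$ of each degree $k\ne0$, the monomials $\eta_{k+\gamma}\eta_{-k}$, $k\gg0$, show that $\Gamma_\infty=\Z$. By Theorem \ref{hidden}, we may take $\sum_{k>0}\eta_k\eta_{-k}$ as a hidden coordinate.
\end{example}

\begin{example}
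Let $\deg\eta_k=2(-1)^kk!$ for $k\ge1$. The monomials $\eta_k^{k+1}\eta_{k+1}$ with $k$ even show that $0$ is critical. A monomial of degree $0$ whose largest index is $k+1$ has order greater than $k+1$. There are thus only finitely many of each order, and series of bounded order do not detect the hidden coordinates of degree $0$.
\end{example}

\section{Morphisms of color supermanifolds}

\subsection{Continuity of morphisms}\label{cont}

\begin{lem}\label{hump}
Let $\Psi:\cM\to\cV$ be a morphism. Fix a chart, a point $m$ in it and a monomial $\xi^\nu$. There are a neighborhood $W$ of $m$ and a finite set $F\subset I$ such that $(\psi^*f)(x)\equiv_\nu0$ whenever $f\in A$, $f_F=0$, $x\in W$ and $\psi(x)\ne\psi(m)$.
\end{lem}

\begin{proof}
As $\xi^\nu$ has finitely many divisors, it suffices to treat the single coefficient $(\psi^*f)_\nu(x)$. Let $T$ be the set of monomials in $\eta$ of degree $\deg\xi^\nu$. Call $S\subset T$ \emph{null at $x$} if $(\psi^*f)_\nu(x)=0$ for all $f\in A$ supported in $S$. The null sets are closed under subsets and finite unions. Put $X=\{x:\psi(x)\ne\psi(m)\}$. It is enough to find $W$ and a cofinite $S$ that is null at all points of $W\cap X$; then $F$ is the set of variables occurring in $T\setminus S$.

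Suppose that there are no such $W$ and $S$. We claim:
\begin{quote}
There are points $x_k\in X$ tending to $m$, and sets $S_k$ not null at $x_k$, such that each monomial belongs to only finitely many $S_k$.
\end{quote}
If $T$ is countable, let $S_k$ be $T$ without its first $k$ elements, and the claim is immediate. For general $T$ there are two cases.

Assume first that at each point of $X$ near $m$, some cofinite set is null. At such a point, every non-null set contains a non-null singleton. Having chosen $S_1,\dots,S_{k-1}$ as singletons, we find $x_k\in X$ arbitrarily close to $m$ at which the complement of their union is not null. Take a non-null singleton $S_k$ in this complement.

Otherwise there are $x_k\to m$ in $X$ at which no cofinite set is null. Then there is a nonprincipal ultrafilter $\mathcal U_k$ on $T$ that contains no set null at $x_k$. If infinitely many $\mathcal U_k$ coincide, keep only these. Since $T$ is non-measurable, the common ultrafilter contains a decreasing sequence $(S_k)$ with empty intersection. In the remaining case we may assume that the $\mathcal U_k$ are distinct. Split $T$ into two parts that separate two of them. One part belongs to infinitely many $\mathcal U_k$, and the other to at least one. Set the latter part aside and repeat inside the former. This gives disjoint sets $S_k\in\mathcal U_k$ for infinitely many $k$, and proves the claim.

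The points $\psi(x_k)$ tend to $\psi(m)$ and differ from it. After passing to a subsequence, we can choose $\chi_k\in C^\infty_c(V)$ with disjoint supports and $\chi_k=1$ near $\psi(x_k)$. Choose $f_k\in A$ supported in $S_k$ with $(\psi^*f_k)_\nu(x_k)=k$. Each coefficient of $f=\sum_k\chi_kf_k$ is a finite sum, so $f\in\cO_V(V)$. Near $\psi(x_k)$ we have $f=f_k$, whence $(\psi^*f)_\nu(x_k)=k$. This contradicts the continuity of $(\psi^*f)_\nu$ at $m$.
\end{proof}

\subsection{Description of all morphisms}

An \emph{extended datum} is a pair $(s,\lambda)$, where $\lambda:E\to\cJ_M(M)$ is a degree preserving linear map and $s$, together with $\zeta^b=\lambda(\eta^b)$, is a coordinate datum. In other words, we also prescribe the pullbacks of the hidden coordinates.

\begin{definition}
An extended datum is \emph{admissible} in a chart if, for each point $m$ of the chart and each $\xi^\nu$, there are a neighborhood $W$ of $m$ and a finite set $F\subset I$ such that
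\begin{equation}\label{adm}
\lambda(e)(x)\equiv_\nu e_F(\zeta)(x)\qquad\text{for all }e\in E\text{ and all }x\in W\text{ with }\psi(x)\ne\psi(m).
\end{equation}
\end{definition}

For $e=\eta^b$ with $b\notin F$, condition (\ref{adm}) reads $\zeta^b(x)\equiv_\nu0$. It therefore remains true when $F$ is enlarged. It is empty at points near which $\psi$ is constant.

\begin{thm}\label{all}
The map $\Psi\mapsto(\psi^*y,\psi^*|_E)$ is a bijection from the morphisms $\cM\to\cV$ onto the extended data that are admissible in all charts. It suffices to check admissibility in the charts of one atlas.
\end{thm}

\begin{proof}
\emph{Injectivity.} The base map is $\varepsilon s$. For $x$ in a chart, $f\mapsto(\psi^*f)(x)$ is an algebra morphism $\cO_{V,\psi(x)}\to B$. By Lemma \ref{stalk}(b), it is determined by $(s,\lambda)$.

\emph{Necessity.} Take $W$ and $F$ from Lemma \ref{hump} and apply that lemma to $e-e_F$. This gives $\lambda(e)(x)\equiv_\nu(\psi^*e_F)(x)$ for the points $x$ in (\ref{adm}). The series $e_F$ is a polynomial in the $\eta^b$ modulo $\fm^{|\nu|+1}$, so $(\psi^*e_F)(x)\equiv_\nu e_F(\zeta)(x)$.

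\emph{Sufficiency.} By injectivity, morphisms constructed on the charts of an atlas agree on overlaps. We may thus work in one chart. For each point $x$, Lemma \ref{stalk}(b) gives a morphism $h_x:\cO_{V,\psi(x)}\to B$ with $h_x(y^j)=s^j(x)$ and $h_x(e)=\lambda(e)(x)$. For $f\in\cO_V(V')$, put
$$(\psi^*f)(x)=h_x(f),\qquad x\in\psi^{-1}(V').$$
This is the required morphism, provided that the coefficients depend smoothly on $x$.

Fix $m\in\psi^{-1}(V')$ and $\nu$, put $c=\psi(m)$, and take $W\subset\psi^{-1}(V')$ and $F$ as in (\ref{adm}). Let $P$ and $e_1,\dots,e_n$ be given by Lemma \ref{stalk}(a) for the germ of $f$ at $c$ and $k=|\nu|$. The function
$$G=f_F(s,\zeta)+P\big(s-c,(\lambda(e_i))_i\big)-P\big(s-c,((e_i)_F(\zeta))_i\big)$$
has smooth coefficients on $W$. We show that $h_x(f)\equiv_\nu G(x)$ for all $x\in W$. Consider the second morphism $h'_x:g\mapsto g_F(s,\zeta)(x)$ on $\cO_{V,\psi(x)}$.

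If $\psi(x)=c$, then Lemma \ref{stalk}(a) applies to both $h_x$ and $h'_x$. The second term of $G(x)$ is congruent to $h_x(f)$, and the first cancels the third.

If $\psi(x)\ne c$, then the last two terms of $G(x)$ cancel modulo $\equiv_\nu$, by (\ref{adm}). Moreover, $h_x$ and $h'_x$ agree on the $y^j$ and are congruent on $E$. Lemma \ref{stalk}(a), applied at $\psi(x)$, gives $h_x(f)\equiv_\nu h'_x(f)\equiv_\nu G(x)$.
\end{proof}

\subsection{Fundamental theorem of color morphisms}

\begin{thm}\label{fund}
Let $\cM$ be a color supermanifold, let $\cV$ be a color superdomain with set of critical degrees $\Gamma_\infty$, and let $(s,\zeta)$ be a coordinate datum from $\cM$ to $\cV$ with base map $\psi$.
\begin{enumerate}
\item[(i)] The datum is realized by a morphism if and only if the following holds in all charts, or equivalently in the charts of one atlas:
\begin{quote}
$(*)$ For each point $m$ and each $\xi^\nu$, there is a neighborhood $W$ of $m$ such that all but finitely many of the functions $\zeta^b_\nu$ vanish identically on $W\setminus\psi^{-1}(\psi(m))$.
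\end{quote}
\item[(ii)] Suppose that it is realized. The realizing morphism is unique if and only if $\psi$ is nowhere locally constant or $\cJ_M$ vanishes in every degree $\gamma\in\Gamma_\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Necessity follows from (\ref{adm}) for $e=\eta^b$. For the converse we must extend $\zeta$ to an admissible $\lambda$.

First work in one chart, and fix $\nu$. By $(*)$ for the divisors of $\xi^\nu$, the chart is covered by open sets $W_\alpha$, with points $m_\alpha$ and finite sets $F_\alpha$, such that
$$\zeta^b(x)\equiv_\nu0\qquad\text{if }b\notin F_\alpha,\ x\in W_\alpha,\ \psi(x)\ne\psi(m_\alpha).$$
Take a locally finite smooth partition of unity $(\tau_\alpha)$ subordinate to this cover. For each hidden coordinate $e$, put
$$\lambda(e)_\nu=\sum_\alpha\tau_\alpha\cdot\big(e_{F_\alpha}(\zeta)\big)_\nu .$$
Doing this for every $\nu$, and setting $\lambda(\eta^b)=\zeta^b$, defines $\lambda$.

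Given $m$, only finitely many $\operatorname{supp}\tau_\alpha$ contain $m$. Choose a neighborhood $W$ of $m$ that meets no other support. Shrink it so that, for these finitely many $\alpha$, it avoids $\psi^{-1}(\psi(m_\alpha))$ unless $\psi(m_\alpha)=\psi(m)$. If $x\in W$, $\psi(x)\ne\psi(m)$ and $\tau_\alpha(x)\ne0$, then $e_{F_\alpha}(\zeta)(x)\equiv_\nu e_F(\zeta)(x)$ for every finite $F\supset F_\alpha$. Hence $\lambda(e)_\nu(x)=(e_F(\zeta))_\nu(x)$ for all sufficiently large $F$, independently of $e$ and $x$. Applying this to each divisor of $\xi^\nu$ proves (\ref{adm}) for the hidden coordinates. For the $\eta^b$ it is $(*)$.

In general, we obtain in this way an extension $\lambda_i$ on each chart $U_i$ of the atlas. By Theorem \ref{all}, $\lambda_i$ is admissible in every chart contained in $U_i$. Let $(\chi_i)$ be a subordinate partition of unity in $\cO_M$, and put $\lambda=\sum_i\chi_i\lambda_i$. Then $\lambda(\eta^b)=\zeta^b$. Near any point only finitely many $\lambda_i$ contribute, and they satisfy (\ref{adm}) with a common $W$ and $F$. Since $\sum_i\chi_i=1$, so does $\lambda$.

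(ii) Let $\lambda,\lambda'$ be admissible extensions of $\zeta$. If $\cJ_M$ vanishes in all critical degrees, both annihilate the hidden coordinates, by Theorem \ref{hidden}. So they are equal. If $\psi$ is nowhere locally constant, use (\ref{adm}) with a common $W$ and $F$. We get $\lambda(e)(x)\equiv_\nu\lambda'(e)(x)$ on $W\setminus\psi^{-1}(\psi(m))$. This set has $m$ in its closure, so the congruence holds at $m$. Again $\lambda=\lambda'$.

Conversely, let $\psi$ be constant on a nonempty open set $W_0$, and let $\cJ_M$ be nonzero in a critical degree $\gamma$. Multiplying a monomial by a bump function gives $0\ne z\in\cJ_M(M)$ of degree $\gamma$ with support in $W_0$. By Theorem \ref{hidden} there is a hidden coordinate $e$ of degree $\gamma$. Add $z$ to $\lambda(e)$, keeping the other basis values. The new datum is admissible: (\ref{adm}) is empty at points of $W_0$, and nothing has changed near the other points. It defines a second morphism realizing $(s,\zeta)$.
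\end{proof}

\begin{cor}\label{verbatim}
For a color superdomain $\cV$, the following are equivalent.
\begin{enumerate}
\item[(a)] For every $\cM$, each coordinate datum is realized by exactly one morphism.
\item[(b)] Morphisms into $\cV$ from a point with finitely many formal coordinates are determined by their coordinate data.
\item[(c)] $\Gamma_\infty=\emptyset$.
\end{enumerate}
Every coordinate datum from every $\cM$ is realized by at least one morphism if and only if $u=0$ or each degree contains finitely many $\eta^b$.
\end{cor}

\begin{proof}
If each degree contains finitely many $\eta^b$, then $(*)$ always holds, since $\zeta^b_\nu=0$ unless $\deg\eta^b=\deg\xi^\nu$. It is empty if $u=0$. If $u>0$ and infinitely many $\eta^b$ have degree $\gamma$, take $M=V$ with one formal coordinate $\xi$ of degree $\gamma$. The datum $s=y$, with $\zeta^b=\xi$ for these $b$ and $\zeta^b=0$ otherwise, violates $(*)$. This proves the last assertion.

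Condition (c) forces each degree to contain finitely many variables, so it implies (a) by Theorem \ref{fund}. Clearly (a) implies (b). If $\gamma\in\Gamma_\infty$, take a point whose formal coordinates are the variables of one nonconstant monomial of degree $\gamma$. Theorem \ref{fund}(ii) shows that (b) fails.
\end{proof}

For finite $I$, the implication (c)$\Rightarrow$(a) is the theorem of \cite{CGP,Vys}.

\begin{example}
Let $\cV$ be as in Example \ref{allZ}, and let $\cM$ be a point with two odd coordinates $\xi_1,\xi_{-1}$ of degrees $\pm1$. Some morphism $\cM\to\cV$ pulls every $\eta_k$ back to $0$ and pulls $\sum_{k>0}\eta_k\eta_{-k}$ back to $\xi_1\xi_{-1}$.
\end{example}

\begin{cor}\label{auto}
Suppose that the base map of $\Psi:\cM\to\cV$ is nowhere locally constant. Then, in each chart, every family $(\zeta^b_\nu)_{b\in I}$ is locally finite, and $\psi^*f$ is given by (\ref{subst}) with $F=I$. In particular, $\psi^*$ is continuous for the coefficientwise $C^\infty$ topologies. This applies to every change of charts when $p\ge1$.
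\end{cor}

\begin{proof}
The fibers of $\psi$ have empty interior, so $(*)$ implies local finiteness. Hence each coefficient of $f_F(s,\zeta)$ is locally independent of $F$ once $F$ is large, with a bound on $F$ that does not depend on $f$. The limit is a continuous morphism realizing $(s,\zeta)$. By Theorem \ref{fund}(ii), it equals $\psi^*$.
\end{proof}

For such base maps, linearity can be dropped from the definition of a morphism as well.

\begin{prop}\label{linear}
Let $\psi:M\to V$ be continuous and nowhere locally constant. Every degree preserving morphism $\psi^*:\cO_V\to\psi_*\cO_M$ of sheaves of unital rings is $\R$-linear.
\end{prop}

\begin{proof}
We show, in a chart, that $\psi^*r=r$ for $r\in\R$. This is clear for rational $r$. The map $r\mapsto(\psi^*r)_0(x)$ is a ring endomorphism of $\R$, hence the identity. Suppose that $(\psi^*r)_\nu(m)\ne0$ for some $\nu\ne0$. Choose $x_k\to m$ with $\psi(x_k)\ne\psi(m)$ and $a_k=(\psi^*r)_\nu(x_k)\ne0$. Pass to a subsequence and take $\chi_k$ as in Lemma \ref{hump}. Choose integers $n_k$ with $|n_ka_k|\ge k$, and then rationals $q_k$ such that $n_k(r-q_k)\chi_k$ has $C^k$ norm at most $2^{-k}$. The function $f=\sum_kn_k(r-q_k)\chi_k$ is smooth, and $(\psi^*f)_\nu(x_k)=n_ka_k$ is unbounded. This contradicts continuity at $m$.
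\end{proof}

\section{Concluding remarks}

The hypothesis $p\ge1$ in Corollary \ref{auto} is needed whenever there is a critical degree $\gamma$. Let $D$ be the derivation that the proof of Proposition \ref{free} attaches to a hidden coordinate $e$ of degree $\gamma$, and let $w$ be a nonconstant monomial of that degree. Since $D$ annihilates all variables, $Dw=0$, and $\exp(wD)$ converges coefficientwise. It is an automorphism of $\R[[\eta]]$ that fixes every variable. It moves $e$, because $(De)_0=1$. Like the hidden coordinates themselves, it is obtained with the axiom of choice.

Proposition \ref{linear} also fails for constant base maps, even for ordinary supermanifolds. If $\partial$ is a nonzero derivation of the field $\R$, then $r\mapsto r+\partial(r)\xi^1\xi^2$ is a nonlinear ring morphism into the Grassmann algebra on two generators.

Finally, the restriction on cardinality cannot be removed if measurable cardinals exist. Let $I$ carry a nonprincipal ultrafilter closed under countable intersections. It is then closed under intersections of continuum many members \cite[Chapter 10]{Jec}. Any family $(f_b)_{b\in I}$ of smooth functions on an open subset of $\R$ is therefore constant on a member of the ultrafilter; call this value $\lim f_b$. Take $\Gamma=\Z_2$ with the usual sign rule, $V=\R$, and all $\eta^b$ odd, and let $f_b$ be the coefficient of $\eta^b$ in $f$. Then $f\mapsto f_0+(\lim f_b)\,\xi$ and $f\mapsto f_0$ are distinct morphisms $\R^{1|1}\to\cV$ over the identity of $\R$ with the same coordinate datum.

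\end{document}
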